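\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\NE}{\overline{NE}}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\dv}{div}

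\title[Foliated MMP on normal threefolds]{Minimal model program for log canonical corank one foliations on arbitrary normal threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\F,\Delta)$ be a projective log canonical foliated triple of rank two on a normal threefold. Chaudhuri and Mascharak established the $(K_\F+\Delta)$-MMP when $(X,B)$ is klt for some $0\le B\le\Delta$. We remove the assumption on $X$. For every $X$, the MMP exists and terminates among algebraic spaces on which $K_\F+\Delta$ is numerically Cartier. All its birational models are projective log canonical triples as soon as $X$ has rational or log canonical singularities at the general point of each dicritical log canonical curve. This covers arbitrary isolated singularities, all rational singularities, and canonical foliations on every normal threefold. An example shows that without such a condition both projectivity and the Cartier property can be lost.
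\end{abstract}
\maketitle

\section{Introduction}

The minimal model program (MMP) modifies a projective variety by contractions and flips until its canonical divisor has a sign. For a foliation $\F$ with a boundary $\Delta$ on a normal projective variety $X$, one looks in the same way for a sequence $X=X_0\dashrightarrow\cdots\dashrightarrow X_n$ of $(K_\F+\Delta)$-negative steps after which
\begin{itemize}
\item $K_{\F_n}+\Delta_n$ is nef, or
\item $K_{\F_n}+\Delta_n$ is negative along a fibration $X_n\to Z$.
\end{itemize}

On surfaces this program is due to McQuillan \cite{McQ} and Brunella \cite{Bru}. For rank two foliations on threefolds, the F-dlt case was settled by Spicer, Cascini--Spicer and Spicer--Svaldi \cite{Spi,CS,SS}. Chaudhuri and Mascharak \cite[Theorem 1.1]{CM} treated log canonical (lc) triples, assuming that $(X,B)$ is klt for some $0\le B\le\Delta$. Mascharak and Vassiliadis \cite{MV} have since developed the program for adjoint foliated structures on klt threefolds. In higher dimension, the MMP is available for algebraically integrable foliations on potentially klt varieties \cite{CS3,LMX,CHL}. According to \cite[Section 1]{Tra}, J.~Liu has also constructed minimal models of pseudoeffective lc triples of any rank on potentially klt varieties.

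All these lc results need $X$ to be of klt type, because the contractions come from the classical basepoint free theorem. However, log canonicity of $\F$ does not force this on $X$. For instance, let $X$ be a projective cone over $C\times B$, where $C$ is an elliptic curve and $g(B)\ge2$. The projection to $B$ defines an lc foliation, while the vertex is neither rational nor log canonical. Contractions under weaker assumptions on $X$ are considered in the appendix of \cite{CM}, and the existence of lc flips is asked for in \cite[Question 8.4]{SS}. Our aim is to determine what remains of \cite[Theorem 1.1]{CM} when $X$ is only normal.

As in \cite[Section 6]{CM}, a birational step of the MMP consists of the contraction $X_i\to Z_i$ of a negative extremal ray, followed by passing to the log canonical model $X_{i+1}$ over $Z_i$. Our first result has no assumption on $X$. It takes place among \emph{numerical lc triples}. These live on normal proper algebraic spaces with a numerically ample divisor, and $K_\F+\Delta$ is only required to be numerically Cartier (Definition \ref{def:num}).

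\begin{theorem}\label{thm:A}
Let $(X,\F,\Delta)/U$ be a projective lc foliated triple of rank two, where $X$ is any normal threefold and $U$ is a projective variety. Then a $(K_\F+\Delta)$-MMP over $U$ can be run among numerical lc triples, and every such MMP is finite. Its last term $(X_n,\F_n,\Delta_n)$ satisfies the following.
\begin{enumerate}
\item If $K_\F+\Delta$ is pseudoeffective over $U$, then $K_{\F_n}+\Delta_n$ is nef over $U$.
\item Otherwise there is a contraction $X_n\to Z$ over $U$ of a $(K_{\F_n}+\Delta_n)$-negative extremal ray, with $\dim Z<3$. A general point of $X_n$ lies on a contracted curve tangent to $\F_n$.
\end{enumerate}
\end{theorem}

Our second result says that projectivity can only be lost because of certain singularities in codimension two. Call a curve on $X$ a \emph{dicritical lc curve} if it is the center of a non-invariant lc place of $(\F,\Delta)$, and consider the condition
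\begin{itemize}
\item[$(*)$] at the generic point of each dicritical lc curve, $X$ has either a rational or a log canonical singularity.
\end{itemize}

\begin{theorem}\label{thm:B}
Let $(X,\F,\Delta)/U$ be as in Theorem \ref{thm:A} and assume $(*)$. Then the MMP can be run with the usual Mori cones. For any choice of negative extremal rays it terminates as in Theorem \ref{thm:A}. Every $X_i$ is a projective variety, and every $(X_i,\F_i,\Delta_i)$ is an lc triple in the usual sense. If $X$ is $\Q$-factorial, then so is every $X_i$, and the base $Z$ in case \textup{(2)} is projective.
\end{theorem}

Condition $(*)$ says nothing about closed points, and it is empty for canonical foliations. Hence we obtain the following.

\begin{corollary}\label{cor}
Let $(X,\F,\Delta)$ be a projective lc foliated triple of rank two on a normal threefold. Assume one of the following:
\begin{enumerate}
\item $X$ has isolated singularities, of any kind;
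\item outside a finite set, $X$ has rational or log canonical singularities;
\item $(\F,\Delta)$ is canonical, and $X$ is arbitrary.
\end{enumerate}
Then every $(K_\F+\Delta)$-flipping contraction has a flip. If $K_\F+\Delta$ is pseudoeffective, there is a $(K_\F+\Delta)$-negative birational contraction to a projective lc triple whose log canonical divisor is nef.
\end{corollary}

One would like to delete the klt assumption from \cite[Theorem 1.1]{CM} and keep the conclusion unchanged. This is impossible, and both relaxations in Theorem \ref{thm:A} are needed.

\begin{proposition}\label{prop:C}
There is a projective lc foliated triple $(X,\F,\Delta)$ of rank two on a normal threefold, and a divisorial contraction $X\to Z$ of a $(K_\F+\Delta)$-negative extremal ray, such that $Z$ is not projective. The log canonical model over $Z$ is $Z$ itself, and $K_{\F_Z}+\Delta_Z$ is not $\R$-Cartier.
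\end{proposition}

Pathologies of a different kind, for flops of rank one foliations, are given in \cite{CMS}. In Theorem \ref{thm:B} we construct the intermediate bases $Z_i$ as algebraic spaces, and we do not prove that they are projective. The same applies to a two-dimensional base $Z$ when $X$ is not $\Q$-factorial. Under the assumption of \cite{CM}, our program coincides with theirs.

The proof starts as in \cite{CS3,CM}, with an MMP with scaling on a dlt model of $X$. Its output $Y$ still carries exceptional divisors, and in \cite{CM} these are removed by a klt MMP. That is not possible here. We contract them instead by a blowing-down criterion, in the spirit of Keel \cite{Keel}, and get $g\colon Y\to X^+$. The main task is then to descend line bundles along the new fibers of $g$. These fibers contain no lc center of the foliation. We use this to show that a new fiber meeting the exceptional divisors either lies in invariant divisors, where a residue computation gives a vanishing theorem, or can be made irreducible, in which case it is controlled by the general point of a dicritical lc curve.

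\section{Preliminaries}

We work over $\mathbb C$. Divisors have real coefficients unless we say otherwise. We follow \cite{KM} for pairs and \cite[Section 2]{CM} for foliations. All foliations on threefolds have rank two.

\subsection{Foliated triples}
For a prime divisor $E$ over $X$, put $\epsilon(E)=0$ if $E$ is invariant and $\epsilon(E)=1$ otherwise. The foliated log discrepancy is
\[
\ld(E;\F,\Delta)=a(E,\F,\Delta)+\epsilon(E),
\]
and $\ld(E;X,\Delta)$ denotes the usual log discrepancy. A triple is lc if $\Delta\ge0$ and all foliated log discrepancies are nonnegative. An \emph{lc place} is a divisor with $\ld(E;\F,\Delta)=0$, and an \emph{lc center} is the center of an lc place.

A \emph{dlt triple} will always mean an F-dlt triple on a projective $\Q$-factorial klt threefold. Foliated log resolutions exist by \cite{Cano}. A projective foliated log smooth triple is dlt if its boundary has only non-invariant components, with coefficients at most one \cite[Section 3]{CS}. We use the following known results.

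\begin{theorem}\label{known}
Let $(Y,\F,\Delta)$ be a dlt triple. Let $M$ be a nef $\Q$-divisor or an ample $\R$-divisor on $Y$.
\begin{enumerate}
\item The triple is foliated log smooth at the generic point of each lc center, and $(Y,\{\Delta\})$ is klt.
\item A $(K_\F+\Delta+M)$-MMP can be run, also with scaling of an ample divisor. Every such MMP ends with a minimal model or a Mori fiber space, and its models are projective, $\Q$-factorial and klt.
\item At each stage the cone theorem holds, with negative extremal rays spanned by rational curves of $(K_\F+\Delta+M)$-degree at least $-6$. A line bundle of degree zero on the contracted ray descends to the base.
\item If $M=0$, the MMP preserves the dlt property and contracts only curves tangent to the foliation.
\item If $M$ is ample and $K_\F+\Delta+M$ is pseudoeffective, then $K_\F+\Delta+M$ has a good minimal model.
\end{enumerate}
\end{theorem}

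Part (1) is in \cite[Section 3]{CS}. For $M=0$, parts (2)--(4) are in \cite{Spi,CS} and \cite[Theorem 2.1]{SS}. For general $M$, regarded as a moduli part, see \cite[Theorems 1.3, 8.7, 8.9 and Corollary 8.13]{CM}.

\begin{remark}\label{trivial}
Let $H$ be a nef $\Q$-divisor on $Y$ and choose $m>0$ such that $\frac m7H$ is Cartier. By (3), every $(K_\F+\Delta+M+mH)$-MMP is a sequence of $H$-trivial steps of a $(K_\F+\Delta+M)$-MMP.
\end{remark}

\subsection{Numerical triples}
A \emph{space} is a normal irreducible proper algebraic space, or equivalently a compact normal Moishezon space \cite{Art}. A \emph{resolution} of a space is a birational morphism from a smooth projective variety. The rigidity lemma, the negativity lemma \cite[Lemma 3.39]{KM} and relative vanishing theorems are \'etale local on the base, so they apply over spaces. We often use the second part of the negativity lemma: an effective divisor whose negative is nef over the base of a birational morphism contains every fiber that it meets.

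\begin{definition}\label{def:num}
Let $X$ be a space of dimension three and $p\colon W\to X$ a resolution. A Weil divisor $L$ on $X$ is \emph{numerically Cartier} if there is a divisor $p^*L$ on $W$ such that $p_*p^*L=L$ and $p^*L\cdot\zeta=0$ for every $1$-cycle $\zeta$ with $p_*\zeta=0$. The divisor $p^*L$ is unique, and the notion does not depend on $W$. It is slightly stronger than the notion in \cite{BdFF}, and it makes $L^{\dim P}\cdot P$ well defined for every subvariety $P\subset X$.

We call $L$ nef, or big, if $p^*L$ is. For nef $L$, let $\Null(L)$ be the union of the positive dimensional subvarieties $P$ with $L^{\dim P}\cdot P=0$. We call $L$ \emph{numerically ample} if it is nef and $\Null(L)=\emptyset$. The numerically Cartier classes form a rational subspace $N^1_{\rm num}(X)\subset N^1(W)$.

A \emph{numerical lc triple} $(X,\F,\Delta)$ consists of a three-dimensional space having a numerically ample divisor, a foliation, and a divisor $\Delta\ge0$, such that $K_\F+\Delta$ is numerically Cartier and all foliated log discrepancies are nonnegative.
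\end{definition}

\begin{lemma}\label{basic}
Let $X$ be a space of dimension three.
\begin{enumerate}
\item Let $p\colon W\to X$ be a resolution and $M$ a nef divisor on $W$ which is trivial on all contracted curves. Then $p_*M$ is numerically Cartier, with pullback $M$.
\item Let $M$ be a nef and big $\R$-Cartier divisor on a normal projective variety $Y$. Then $\Null(M)$ is a finite union of subvarieties on which $M$ is not big. There are a normal projective birational model $\mu\colon Y_1\to Y$ and an effective Cartier divisor $\Theta$ with support $\mu^{-1}\Null(M)$, such that $\mu^*M-\varepsilon\Theta$ is ample for some $\varepsilon>0$.
\item If $A$ is numerically ample on $X$, then every sufficiently high resolution $p\colon W\to X$ carries a divisor $G\ge0$ with support $\Ex p$ such that $p^*A-G$ is ample.
\item The numerically ample classes form an open subset of $N^1_{\rm num}(X)$.
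\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $C\subset X$ be a curve. We must show that $M\cdot C'/\deg(C'/C)$ is the same for all curves $C'$ dominating $C$. If there is more than one such curve, they all lie in the surfaces dominating $C$. On the normalization of each such surface, $M$ is numerically a multiple of a fiber by the Hodge index theorem. The fibers of $p$ are connected, so these surfaces are linked to each other along curves dominating $C$. The claim follows.

(2) By Nakamaye's theorem, in the form proved in \cite{Bir}, $\Null(M)$ is the augmented base locus of $M$, and $M$ is not big on its components. So $M=A_0+M_0$, where $A_0$ is ample, $M_0$ is $\Q$-Cartier, and some $|kM_0|$ has base locus $\Null(M)$. Take the normalized blow-up of the base ideal and $\varepsilon=1/k$.

(3) For a resolution $p_0\colon W_0\to X$ we have $\Null(p_0^*A)=\Ex p_0$. Apply (2) to $p_0^*A$, and let $W$ dominate the resulting model. Subtract a small multiple of an effective divisor which is exceptional and anti-ample over $W_0$. This gives an exceptional $G\ge0$ with $p^*A-G$ ample. It is negative on every contracted curve, so its support is $\Ex p$.

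(4) Take $A$ and $G$ as in (3), and let $A'$ be close to $A$. Then $p^*A'-G$ is ample, and $A'$ is positive on the finitely many curves in $p(\Supp G)$. So $A'$ is nef, and $A$ is in the interior of the nef cone. It remains to note that the sum of a nef class and a numerically ample class is numerically ample.
\end{proof}

\subsection{A model adapted to a nef divisor}\label{setup}
The following construction is used throughout the paper. Let $(X,\F,\Delta)$ be a numerical lc triple and put $D=K_\F+\Delta$. Let $H$ be a nef numerically Cartier $\Q$-divisor such that $A=H-D$ is numerically ample.

Choose a foliated log resolution $p_0\colon W\to X$ and a divisor $G$ as in Lemma \ref{basic}(3). Write $L_W=p_0^*L$ for every numerically Cartier divisor $L$ on $X$. Let $\Delta_W$ be the sum of the strict transform of $\Delta$ and the non-invariant exceptional divisors. Then
\[
K_{\F_W}+\Delta_W=D_W+F,
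\]
where $F\ge0$ is exceptional. Perturbing $G$, we assume that $F-G$ is rational. Fix $m>0$ such that $\frac m7H_W$ is Cartier, and run a $(K_{\F_W}+\Delta_W+mH_W)$-MMP
\[
W\dashrightarrow Y
\]
with scaling of the ample divisor $A_W-G$. By Remark \ref{trivial} it is $H_W$-trivial, and $(Y,\F_Y,\Delta_Y)$ is dlt.

Let $L_Y$, $F_Y$, $G_Y$ be the pushforwards of $L_W$, $F$, $G$. Put $S=\Supp G_Y$; this is the union of the divisors on $Y$ which are exceptional over $X$. Let $\widehat W$ be a common resolution of $W$ and $Y$, with morphisms $p\colon\widehat W\to X$ and $q\colon\widehat W\to Y$. We have $p^*H=q^*H_Y$.

\begin{proposition}\label{model}
The MMP ends with a Mori fiber space if and only if $H$ is not big. Assume that $H$ is big, and put $N=\Null(H)$ and $V=X\setminus N$.
\begin{enumerate}
\item We have $D_Y=K_{\F_Y}+\Delta_Y$ and $p^*D=q^*D_Y+\Xi$, where $\Xi\ge0$ is $q$-exceptional and $p^{-1}(N)\subset\Supp\Xi$.
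\item There are an open set $Y^\circ\subset Y$ with $q^{-1}(Y^\circ)=p^{-1}(V)$ and a proper morphism $\pi\colon Y^\circ\to V$ with $p=\pi\circ q$. A curve meeting $Y^\circ$ is $H_Y$-trivial if and only if it lies in a fiber of $\pi$. Over $V$ we have $p^*L=q^*L_Y$ for all $L$.
\item The set $Y\setminus Y^\circ$ has dimension at most one and contains no lc center of $(\F_Y,\Delta_Y)$.
\item The divisor $H^+=D_Y+(m+1)H_Y$ is nef and big, and $H^+-H_Y$ is nef. A curve $C$ is $H^+$-trivial if and only if $H_Y\cdot C=D_Y\cdot C=0$. In that case $G_Y\cdot C\le0$.
\end{enumerate}
\end{proposition}

\begin{proof}
If the MMP ends with a Mori fiber space, then $H_Y$ is trivial on its fibers, so $H$ is not big. Suppose that it ends with a minimal model, and put $\Xi=p^*D-q^*(K_{\F_Y}+\Delta_Y)$. Then
\begin{equation}\label{zariski}
p^*\bigl((m+1)H-A\bigr)=q^*(K_{\F_Y}+\Delta_Y+mH_Y)+\Xi,
\end{equation}
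and the first term on the right is nef. So $-\Xi$ is $p$-nef. Also $p_*\Xi\ge0$, because $W\dashrightarrow Y$ is $(K_{\F_W}+\Delta_W)$-negative and $F$ is exceptional over $X$. By the negativity lemma, $\Xi\ge0$ and $\Supp\Xi$ is a union of fibers of $p$. Since $q_*\Xi=-F_Y$, we get $F_Y=0$, and $\Xi$ is $q$-exceptional.

Let $P\subset X$ be a positive dimensional subvariety with $p^{-1}(P)\not\subset\Supp\Xi$. There is a subvariety $\widehat P\not\subset\Supp\Xi$ which is generically finite over $P$. Restricting \eqref{zariski} to $\widehat P$ shows that $H$ is big on $P$. In particular $H$ is big, and (1) holds. The set $N$ is closed by Lemma \ref{basic}(2) applied on $W$.

A $p^*H$-trivial curve is either contracted by $p$ or mapped into $N$. So a connected union of such curves which meets $p^{-1}(V)$ lies in one fiber of $p$. This applies to the fibers of $q$, and the rigidity lemma gives $Y^\circ$ and $\pi$, together with the statement on curves. Over $V$, the divisor $p^*L-q^*L_Y$ is $q$-exceptional and numerically $q$-trivial, hence zero. This proves (2).

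We have $Y\setminus Y^\circ\subset q(\Supp\Xi)$, which has dimension at most one. If a divisor $E$ has center in $Y\setminus Y^\circ$, then
\[
\ld(E;\F_Y,\Delta_Y)=\ld(E;\F,\Delta)+\operatorname{ord}_E\Xi>0 .
\]
This proves (3).

The MMP has finitely many steps, and their scaling numbers are positive. So there is $\delta_0>0$ such that, for $0\le\delta\le\delta_0$, the MMP is nonpositive for $K_{\F_W}+\Delta_W+mH_W+\delta(A_W-G)$ and
\begin{equation}\label{scaled}
D_Y+mH_Y+\delta(A_Y-G_Y)\quad\text{is nef.}
\end{equation}
As $A_Y=H_Y-D_Y$, this gives (4).
\end{proof}

\section{Cone Theorem}

Let $(X,\F,\Delta)$ be a numerical lc triple and $D=K_\F+\Delta$. Fix a rational subspace $\cN\subset N^1_{\rm num}(X)$ containing $D$ and a numerically ample class. Let $\NE(X)\subset\cN^*$ be the closed cone generated by the curves on $X$. For Theorem \ref{thm:A} we take $\cN=N^1_{\rm num}(X)$. For Theorem \ref{thm:B} we take $\cN=N^1(X)$, which gives the usual Mori cone. By Lemma \ref{basic}(4), a class in $\cN$ is numerically ample if and only if it is positive on $\NE(X)\setminus\{0\}$.

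\begin{theorem}\label{cone}
There are a dlt triple $(Y,\F_Y,\Delta_Y)$ and a birational morphism $\pi\colon Y\to X$ with $K_{\F_Y}+\Delta_Y=\pi^*D$. For every numerically ample $A\in\cN$ there are finitely many rational curves $C_j\subset X$ such that
\[
\NE(X)=\NE(X)_{D+A\ge0}+\sum_j\R_{\ge0}[C_j].
\]
Every $D$-negative extremal ray $R$ is spanned by a curve and has a \emph{supporting divisor}, that is, a nef $\Q$-divisor $H$ with class in $\cN$ and $H^\perp\cap\NE(X)=R$. The classes of supporting divisors span $R^\perp$, and $H$ can be chosen with $H-D$ numerically ample.
\end{theorem}

\begin{proof}
Apply Proposition \ref{model} to a large multiple of a numerically ample $\Q$-divisor. Then $V=X$, and we get $\pi\colon Y\to X$.

By the cone theorem on $Y$, the class of every curve on $X$ lies in $\NE(X)_{D\ge0}+\sum\R_{\ge0}\pi_*[C]$, where $C$ runs over rational curves with $-6\le\pi^*D\cdot C<0$. If $(D+A)\cdot\pi_*C<0$, then $A\cdot\pi_*C<6$. Such classes $\pi_*[C]$ lie in a compact set and in a lattice, so they are finite in number. This gives the decomposition, whose right hand side is closed. Thus $\NE(X)$ is locally rational polyhedral in the half space $D<0$. The remaining assertions are the usual convex geometric consequences of this fact; see \cite[Section 3.3]{KM}.
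\end{proof}

\section{Contraction Theorem}

\begin{theorem}\label{contraction}
Let $(X,\F,\Delta)$ be a numerical lc triple. Let $H$ be a nef numerically Cartier $\Q$-divisor such that $H-(K_\F+\Delta)$ is numerically ample. Then there is a morphism $f\colon X\to Z$ onto a space, with connected fibers, which contracts exactly the $H$-trivial curves. It is birational if and only if $H$ is big. If it is not birational, a general point of $X$ lies on a contracted curve tangent to $\F$.
\end{theorem}

We use Fujiki's blowing-down theorem \cite[Theorem 2]{Fuj}. Let $T$ be an effective Cartier divisor, possibly nonreduced, on a complex space, and let $\psi\colon T\to B$ be proper and surjective. Assume that $\cO_T(-T)$ is $\psi$-ample and $R^1\psi_*\cO_T(-kT)=0$ for all $k\ge1$. Then $\psi$ extends to a proper modification of the ambient space which is an isomorphism outside $T$.

\begin{lemma}\label{ewm}
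In the notation of Proposition \ref{model}, assume that $H$ is big, and let $M=H_Y$ or $M=H^+$. Then there is a birational morphism from $Y$ onto a space which contracts exactly the $M$-trivial curves.
\end{lemma}

\begin{proof}
The divisor $M-H_Y$ is nef, and $M$ is trivial on the fibers of $\pi$. So a curve meeting $Y^\circ$ is $M$-trivial if and only if it lies in a fiber of $\pi$, and the surfaces in $\Null(M)$ are the components of $S$. In particular, $\pi(\Null(M)\cap Y^\circ)$ has dimension at most one. Take $\mu\colon Y_1\to Y$ and $\Theta$ from Lemma \ref{basic}(2). We may assume $\Theta\ne0$. A superscript $\circ$ will denote the part lying over $Y^\circ$.

\emph{Step 1: For every $j\ge1$, the scheme $T=j\Theta$ has a morphism to $\PP^1$ which contracts exactly the $\mu^*M$-trivial curves in $T$.}

Let $C\subset V$ be the scheme-theoretic image of $T^\circ$. It has dimension at most one, so it is a quasi-projective scheme. Choose a projective closure $\overline C$ and a finite morphism $u\colon\overline C\to\PP^1$ which sends $\overline C\setminus C$ to $0$.

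Let $P$ be the normalization of a component of $\Theta$ with $P^\circ\ne\emptyset$. The morphism $P^\circ\to C$ is proper. If it is constant, then $P^\circ=P$. Otherwise its general fibers are complete and disjoint, so it extends to a morphism $P\to\overline C$. In both cases $P\setminus P^\circ$ is the preimage of $\overline C\setminus C$. Since $M$ is nef, it is trivial on all fibers of $P\to\overline C$. It follows that every curve in $T\setminus T^\circ$ is $\mu^*M$-trivial. Indeed, its image in $Y$ is a point, a one-dimensional component of $\Null(M)$, or a curve in $S\setminus Y^\circ$, and a curve of the last kind is dominated by a curve in some $P\setminus P^\circ$.

It now suffices to extend a power of $u$ from $T^\circ$ to $T$, with value $0$ on $T\setminus T^\circ$. We work near $T\setminus T^\circ$. The scheme $T$ has no embedded points. Regard $u$ as an element of its total ring of fractions, equal to zero on the components disjoint from $T^\circ$. On the normalization of $T_{\rm red}$, it is regular and vanishes over $T\setminus T^\circ$. So $\cO_T[u]$ is finite over $\cO_T$. The two rings agree on $T^\circ$, so $u$ lies in the radical of the conductor. Hence all large powers of $u$ lie in $\cO_T$.

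\emph{Step 2: Blowing down.}

Let $\psi_j\colon j\Theta\to B_j$ be the Stein factorization of the morphism from Step 1. Its nontrivial fibers are the maximal connected unions of $\mu^*M$-trivial curves, so the underlying continuous map does not depend on $j$. The divisor $-\Theta$ is $\psi_j$-ample, since $\mu^*M-\varepsilon\Theta$ is ample. By Serre vanishing we can choose $j$ such that $R^1\psi_{1*}\cO_\Theta(-i\Theta)=0$ for all $i\ge j$. For $k\ge1$, the sheaf $\cO_{j\Theta}(-kj\Theta)$ is filtered by such sheaves $\cO_\Theta(-i\Theta)$. So Fujiki's theorem applies to $\psi_j$. We normalize the target. By rigidity, the resulting morphism factors through $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contraction}]
We use the notation of Section \ref{setup}. It suffices to find a morphism with connected fibers from some resolution of $X$ which contracts exactly the $H$-trivial curves, since it then factors through $X$ by rigidity. If $H$ is big, apply Lemma \ref{ewm} to $H_Y$.

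Suppose that $H$ is not big. Then we have a Mori fiber space $Y\to T$, and $H_Y$ is the pullback of a nef $\Q$-divisor $H_T$. The last assertion of the theorem follows from Theorem \ref{known}(4). Let $\nu$ be the numerical dimension of $H$. If $\nu=0$, let $Z$ be a point. If $\nu=2$, then $T$ is a surface and $H_T$ is big. The $H_T$-trivial curves form a finite negative definite configuration, which we contract by Grauert's criterion \cite{Gra}.

Suppose that $\nu=1$. We claim that $W$ is covered by surfaces on which $H_W$ is numerically trivial. The nef reduction of $H_W$ is then a morphism to a curve, and $H_W$ is numerically the pullback of an ample divisor \cite[Theorem 2.1 and Proposition 2.11]{BCE}. This will finish the proof. Consider the $\Q$-divisor
\[
Q=K_{\F_W}+\Delta_W+(A_W-G)+mH_W=(m+1)H_W+F-G .
\]

If $Q$ is pseudoeffective, then $Q+H_W$ has a good minimal model and numerical dimension at least one. So $\kappa(Q+H_W)\ge1$. If $l(Q+H_W)+\dv\varphi\ge0$ for a rational function $\varphi$, then $l(m+2)H_W+\dv\varphi\ge0$ by the negativity lemma. Thus $\kappa(H_W)\ge1$. Since $\nu=1$, the divisor $H_W$ is numerically trivial on every member of $|lH_W|$, and the claim follows.

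If $Q$ is not pseudoeffective, run a $Q$-MMP. It is $H_W$-trivial by Remark \ref{trivial}, and it ends with a Mori fiber space $Y'\to T'$ such that $H_W$ descends to $T'$. If $T'$ is a curve, the fibers prove the claim. Suppose that $T'$ is a surface. The transform of $G-F$ is ample over $T'$, so some component of $G$ is generically finite over $T'$. This component is covered by curves contracted by $p_0$. Their images are $H$-trivial curves covering $T'$, and the preimages of these images are the required surfaces.
\end{proof}

\begin{remark}\label{base}
Suppose that $X$ is projective and $\Q$-factorial, and that $f$ contracts an extremal ray of the usual Mori cone, with $\dim Z<3$. Then $Z$ is projective. We may assume $\dim Z=2$. A surface $P$ inside a fiber would be trivial on the ray, since it misses the general fiber. But on a general hyperplane section of $X$ it cuts out a contracted curve, which has negative self-intersection. So all fibers are curves. A general hypersurface section of large degree is then finite over $Z$, and the norm of an ample line bundle on it is ample on $Z$.
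\end{remark}

\section{Existence of flips}

Let $f\colon X\to Z$ be a birational contraction as in Theorem \ref{contraction}, and put $D=K_\F+\Delta$. A \emph{log canonical model over $Z$} is a birational contraction $X\dashrightarrow X^+$ of spaces over $Z$ with the following properties. The transform $D^+$ of $D$ is numerically Cartier and positive on every curve contracted to $Z$. On a common resolution, the pullback of $D$ is at least the pullback of $D^+$.

Such a model is unique. To see this, let $X_1$, $X_2$ be two such models, where we allow nef over $Z$ in place of positive. On a common resolution write $p^*D=P_i+\Xi_i$, where $P_i$ is pulled back from $X_i$ and $\Xi_i\ge0$ is exceptional over $X_i$. The negativity lemma over $X_1$ gives $\Xi_2\ge\Xi_1$, and by symmetry $P_1=P_2$. If $X_2$ is a log canonical model, rigidity now shows that
\begin{equation}\label{unique}
X_1\dashrightarrow X_2\quad\text{is a crepant morphism.}
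\end{equation}

\begin{theorem}\label{numflip}
The log canonical model $(X^+,\F^+,\Delta^+)$ over $Z$ exists and is a numerical lc triple. The morphism $X^+\to Z$ is small. The open set $V=X\setminus\Ex f$ is also an open subset of $X^+$, and it meets every lc center of $(\F^+,\Delta^+)$.
\end{theorem}

\begin{proof}
Let $g\colon Y\to X^+$ be the morphism given by Lemma \ref{ewm} for $H^+$. On $Y^\circ$, the morphisms $g$, $\pi$ and $Y\to Z$ have the same fibers. So $V=X\setminus N$ embeds in $X^+$ and in $Z$, and $g^{-1}(V)=Y^\circ$. Its complements in $X^+$ and $Z$ have dimension at most one. Hence $f$ contracts the surfaces in $N$, and $N=\Ex f$. The divisors contracted by $g$ are exactly the components of $S$, so $X\dashrightarrow X^+$ is a birational contraction.

By Lemma \ref{basic}(1), the divisors $g_*H^+$ and $g_*H_Y$ are numerically Cartier. Hence so is $D^+=g_*D_Y$, and $g^*D^+=D_Y$. The divisor $g_*H^+$ is numerically ample, because $g$ contracts all curves and surfaces on which $H^+$ is not big. By Proposition \ref{model}(4), the morphism $Y\to Z$ factors through $X^+$. On curves contracted to $Z$, the divisors $D^+$ and $g_*H^+$ have the same degree. The remaining assertions follow from Proposition \ref{model}(1) and (3).
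\end{proof}

The next theorem is the main technical result of the paper.

\begin{theorem}\label{projflip}
Let $(X,\F,\Delta)$ be a projective lc triple satisfying $(*)$. Let $f\colon X\to Z$ be the contraction of a $(K_\F+\Delta)$-negative extremal ray $R$ of the usual Mori cone, and assume that $f$ is birational. Then the transform on $X^+$ of every Cartier divisor on $X$ is $\Q$-Cartier. The space $X^+$ is a projective variety, and $(X^+,\F^+,\Delta^+)$ is an lc triple satisfying $(*)$.
\end{theorem}

We first describe lc triples in codimension two; compare \cite[Section 3]{Spi}. Let $Y$ be a $\Q$-factorial klt threefold with a foliation $\F$, and let $\gamma\subset Y$ be a curve. Klt varieties have quotient singularities in codimension two. So there are a smooth variety $\widetilde Y$, a quasi-finite morphism $\rho\colon\widetilde Y\to Y$ which is \'etale in codimension one, and a smooth curve $\widetilde\gamma\subset\widetilde Y$ dominating $\gamma$. Let $\omega$ be a local generator of the conormal sheaf of $\rho^{-1}\F$. In this section we call $\gamma$ \emph{transverse} if the pullback of $\omega$ to $\widetilde\gamma$ is nonzero. No invariant divisor contains a transverse curve.

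\begin{lemma}\label{codim2}
Let $(Y,\F,\Delta)$ be an lc triple on a $\Q$-factorial klt threefold.
\begin{enumerate}
\item We have $\ld(E;Y,\Delta)\ge\ld(E;\F,\Delta)$ for all $E$. If the center of $E$ is a curve, then equality holds if and only if that curve is transverse.
\item Let $\gamma$ be a curve which is neither transverse nor an lc center of $(\F,\Delta)$. Then $\gamma\not\subset\lfloor\Delta\rfloor$, and $\rho^{-1}\F$ is regular at a general point of $\widetilde\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under a cover which is \'etale in codimension one, both log discrepancies are multiplied by the ramification index. So we may pass to a local index one cover of $K_\F-K_Y$, or to $\widetilde Y$. The foliation is then defined by a reflexive $1$-form $\omega$ without zeros in codimension one. Let $v=\operatorname{ord}_E$, and let $v(\omega)$ be the order of $\omega$ along $E$ as a section of $\Omega^1(\log E)$. Since $K_\F-K_Y$ is the class of the normal sheaf,
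\begin{equation}\label{ldformula}
\ld(E;Y,\Delta)=\ld(E;\F,\Delta)+v(\omega).
\end{equation}
Reflexive forms on a klt variety extend to any resolution \cite[Theorem 1.4]{GKKP}, so $v(\omega)\ge0$.

Now work on $\widetilde Y$, with $\widetilde\gamma=\{x=y=0\}$ and $\omega=a\,dx+b\,dy+c\,dz$. If $E$ has center $\widetilde\gamma$, then $v(dx),v(dy)>0$ and $v(dz)=0$. So $v(\omega)=0$ if and only if $c|_{\widetilde\gamma}\ne0$. This proves (1).

For (2), let $E$ be the exceptional divisor of the blow-up of $\widetilde\gamma$. Then
\[
v(\omega)=\min\{v(a)+1,\,v(b)+1,\,v(c)\}\ge1,
\]
and \eqref{ldformula} gives $2-\operatorname{mult}_{\widetilde\gamma}\rho^*\Delta-v(\omega)>0$. So $\operatorname{mult}_{\widetilde\gamma}\rho^*\Delta<1$ and $v(\omega)=1$. Suppose that $a,b,c$ all vanish on $\widetilde\gamma$. Then $v(c)=1$, so $\iota_{\partial_z}d\omega=-dc\ne0$ at a general point of $\widetilde\gamma$. We apply Kupka's argument. Near that point, let $\partial$ be a nonvanishing vector field spanning the kernel of $d\omega$. From $\omega\wedge d\omega=0$ we get $\iota_\partial\omega=0$, so the flow of $\partial$ preserves $\omega$. It therefore preserves the zero locus $\widetilde\gamma$. Thus $\partial_z$ lies in the kernel of $d\omega$ along $\widetilde\gamma$, a contradiction.
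\end{proof}

\begin{proof}[Proof of Theorem \ref{projflip}]
Apply the construction of Section \ref{setup} to a supporting divisor $H$ of $R$ with $A=H-D$ ample. Let $g\colon Y\to X^+$ be as in the proof of Theorem \ref{numflip}.

Let $L_0$ be an $\R$-Cartier divisor on $X$ with $L_0\cdot R=0$. Then $p^*L_0$ is trivial on every $p^*H$-trivial curve. So $p^*L_0=q^*(L_0)_Y$, and $(L_0)_Y$ is numerically trivial over $X^+$. The latter also holds for $D_Y$. Hence $L_Y$ is numerically trivial over $X^+$ for every Cartier divisor $L$ on $X$.

We claim that a multiple of $L_Y$ is trivial on an analytic neighborhood of each fiber of $g$. Assume this for the moment. Then $g_*L_Y$ is $\Q$-Cartier, so $D^+$ and $g_*H^+$ are $\R$-Cartier. By Lemma \ref{basic}(4), $X^+$ has a numerically ample Cartier divisor. So $X^+$ is projective by the Nakai--Moishezon criterion for algebraic spaces \cite[Theorem 3.11]{Kol}. Condition $(*)$ is inherited because every lc center meets $V$.

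The claim holds over $V$, where $L_Y=g^*L$. Outside $V$, the morphism $g$ has only finitely many nontrivial fibers. Let $\Gamma=g^{-1}(x)$ be one of them. It is a connected curve, and
\begin{equation}\label{nocenter}
\text{no lc place of the foliated triple has center $x$ on $X^+$.}
\end{equation}
Write $\Pic(Y,\Gamma)$ for the Picard group of the analytic germ of $Y$ along $\Gamma$. We must show that $L_Y$ is torsion in this group. By Proposition \ref{model}(4), either $\Gamma\cap S=\emptyset$ or $\Gamma\subset S$. A component of $S$ meeting $\Gamma$ maps onto a curve which meets $V$.

\medskip
\emph{Step 1: The claim holds if $\Gamma\cap S=\emptyset$.}

Let $H'$ be any supporting divisor of $R$, and let $0<\delta\le\delta_0$. The map $W\dashrightarrow Y$ is nonpositive for
\[
K_{\F_W}+\Delta_W+mH_W+H'_W+\delta(A_W-G).
\]
By \eqref{scaled}, the transform $D_Y+mH_Y+H'_Y+\delta(A_Y-G_Y)$ of this divisor is nef. By Theorem \ref{known}(5), it is semiample. It is numerically trivial on $\Gamma$, so its class in $\Pic(Y,\Gamma)\otimes\R$ vanishes. Varying $\delta$, and replacing $H'$ by $2H'$, we see that the classes of $A_Y$ and $H'_Y$ vanish. The divisor $A$ and the supporting divisors span $\Pic(X)\otimes\R$. So the class of $L_Y$ vanishes too, which means that it is torsion.

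\medskip
\emph{Step 2: Let $S'\subset S$ be a reduced divisor which contains $\Gamma$ and is normal at the generic points of $\Gamma$. Suppose that there is a klt pair $(Y,B)$ such that $-(K_Y+B+S')$ is nef on $\Gamma$. Then the claim holds.}

We move $L$ so that its support contains none of the curves in $g(S')$, and we take a multiple so that $L_Y$ is Cartier. We work over a small neighborhood of $x$. There the canonical rational section of $L_Y$ restricts to a meromorphic section $s$ on $S'$, with zeros and poles only on $\Gamma$.

Let $S_j$ be the irreducible components of the germ of $S'$ along $\Gamma$. Each $S_j$ maps onto a branch of $g(S')$ at $x$. Let $t_j$ be the pullback of a parameter on the normalization of that branch, with one parameter fixed for each branch. The normalization of $S_j$ has a connected fiber over $x$, and $L_Y$ is numerically trivial on it. By Zariski's lemma, $\dv s=c_j\dv t_j$ there for some $c_j\in\Q$. In other words, $|s|/|t_j|^{c_j}$ is bounded above and away from zero on $S_j\setminus\Gamma$.

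Suppose that $S_j$ and $S_k$ meet along a curve germ. By the normality assumption, this germ is not contained in $\Gamma$. So the two components lie over the same branch, and comparison along the germ gives $c_j=c_k$. The divisor $S'$ is Cohen--Macaulay by \cite[Corollary 5.25]{KM}, hence locally connected in codimension one. As $\Gamma$ is connected, all $t_j$ are given by one function $t$, and all $c_j$ are equal to one number $c$. For divisible $k>0$, the section $s^kt^{-kc}$ generates $\cO_{S'}(kL_Y)$ in codimension one, and therefore everywhere.

By relative Kawamata--Viehweg vanishing \cite[Section 1-2]{KMM}, we have $R^1g_*\cO_Y(kL_Y-S')=0$ near $x$. So this section lifts to a neighborhood of $\Gamma$ in $Y$. The lift has no zero on $\Gamma$, which proves the claim.

\medskip
\emph{Step 3: The claim holds if $\Gamma\subset S$ and all components of $S$ meeting $\Gamma$ are invariant.}

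Let $S'$ be the sum of these components and put $J=K_{\F_Y}-K_Y-S'$. Since $S'$ is invariant, the twisted $1$-form defining $\F_Y$ is a reflexive logarithmic form along $S'$ with values in $\cO_Y(J)$. Its residue along a component $E$ of $S'$ is a nonzero rational section $r$ of $J|_E$. Choose $k$ such that $kJ$ is Cartier. We compute the divisor of $r^k$ on the normalization of $E$, over a curve $\gamma\subset E$.

If $\gamma$ is an lc center, then at its generic point $Y$ is smooth and $\F_Y$ has simple singularities, by Theorem \ref{known}(1). So $S'$ has normal crossings there, and $r$ is regular. If $\gamma$ is not an lc center, Lemma \ref{codim2}(2) applies. At a general point of $\widetilde\gamma$, the foliation is defined by $dy$ for a coordinate $y$, and $\rho^{-1}(S')=\{y=0\}$. So $r$ has neither a zero nor a pole there. Moreover $(Y,S')$ is plt, and hence $S'$ is normal, at the generic point of $\gamma$.

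Thus the divisor of $r^k$ is effective and lies over lc centers. By \eqref{nocenter}, every component $\gamma$ of $\Gamma$ satisfies $J\cdot\gamma\ge0$, and $\gamma\not\subset\lfloor\Delta_Y\rfloor$ by Lemma \ref{codim2}(2). Therefore
\[
(K_Y+\{\Delta_Y\}+S')\cdot\gamma=(D_Y-J-\lfloor\Delta_Y\rfloor)\cdot\gamma\le0 .
\]
Now apply Step 2 with $B=\{\Delta_Y\}$.

\medskip
In the remaining case, a non-invariant component $E$ of $S$ meets $\Gamma$. It has coefficient one in $\Delta_Y$, and its center on $X$ is a dicritical lc curve. Put $C=g(E)$.

\medskip
\emph{Step 4: We may assume that $E$ contains every fiber over $C$, that $(Y,E)$ is plt near $\Gamma$, and that $\Gamma$ is irreducible.}

The triple $(Y,\F_Y,\Delta_Y-E)$ is dlt. Run its MMP over $X^+$. To do so, apply Remark \ref{trivial} to the pullback of a numerically ample $\Q$-divisor on $X^+$; every model then maps to $X^+$ by rigidity. The steps are $E$-positive, so they do not contract $E$. They are trivial for $D_Y$ and $L_Y$, so they affect neither \eqref{nocenter} nor the claim. Replace $Y$ by the output. Now $Y$ is $\Q$-factorial and klt, $(Y,\F_Y,\Delta_Y)$ is lc, and $-E$ is nef over $X^+$. So $E$ contains every fiber over $C$. The new fiber $\Gamma$ is again a connected curve. Its components are transverse, by \eqref{nocenter} and Lemma \ref{codim2}(2).

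Let $\G$ be the foliation induced on the normalization $E^\nu$. Adjunction gives
\[
D_Y|_{E^\nu}=K_\G+\Delta_E,\qquad\Delta_E\ge0;
\]
see \cite[Proposition 3.4]{Spi}. Over a transverse curve, $\Delta_E$ agrees with the usual different of $(Y,\Delta_Y)$. Indeed, near a general point of such a curve, a coordinate on the curve extends to a first integral $z$ of $\F_Y$. Wedging with $dz$ identifies $K_{\F_Y}$ with $K_Y$ and $K_\G$ with $K_{E^\nu}$, compatibly with residues.

The curves over $\Gamma$ are not $\G$-invariant, so $\G$ is not the foliation by the fibers of $E^\nu\to C$. For a component $\ell$ of a general fiber, the tangency formula gives $K_\G\cdot\ell\ge0$. Since $(K_\G+\Delta_E)\cdot\ell=0$, no component of $\Delta_E$ dominates $C$.

By Lemma \ref{codim2}(1) and \eqref{nocenter}, the pair $(Y,\Delta_Y)$ is lc and has no lc center inside $\Gamma$. Suppose that a curve in $E$ dominating $C$ is an lc center of this pair. By Lemma \ref{codim2}(1) it is transverse, so it gives a component of $\Delta_E$ with coefficient one. We have just excluded this. As $Y$ is klt, it follows that $(Y,E)$ is plt near $\Gamma$. In particular $E$ is normal and klt there.

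Let $\gamma$ be a component of $\Gamma$ and $b$ its coefficient in $\Delta_E$. Then $b<1$, because $(Y,\Delta_Y)$ is plt at the generic point of $\gamma$. The tangency formula on $E$, which is \cite[Proposition 3.4]{Spi} for a non-invariant curve on a surface, gives $(K_\G+\gamma)\cdot\gamma\ge0$. Hence
\[
0=(K_\G+\Delta_E)\cdot\gamma\ge(K_\G+\gamma)\cdot\gamma-(1-b)\gamma^2\ge-(1-b)\gamma^2 .
\]
So $\gamma^2\ge0$, and $\gamma=\Gamma$ by Zariski's lemma.

\medskip
\emph{Step 5: Conclusion.}

The general fiber $\ell$ of $E\to C$ is a whole fiber of $g$, and it is a smooth connected curve. It is numerically a positive multiple of $\Gamma$. By the negativity lemma, $E\cdot\ell<0$. So $-E$ is ample over a neighborhood of $x$. We now use $(*)$ at the generic point $\eta$ of $C$, which lies in $V$.

If $X$ is log canonical at $\eta$, then $(K_Y+E)\cdot\ell=\ld(E;X,0)\,E\cdot\ell\le0$. So Step 2 applies with $S'=E$ and $B=0$.

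Suppose that $X$ has a rational singularity at $\eta$. Then $R^1g_*\cO_Y=0$ at $\eta$, so $\ell\cong\PP^1$. For $k\ge0$ put
\[
\mathcal Q_k=\cO_Y(-kE)/\cO_Y(-(k+1)E),\qquad d_k=\deg\mathcal Q_k|_\ell .
\]
By \cite[Corollary 5.25]{KM}, $\mathcal Q_k$ is Cohen--Macaulay. So near $\Gamma$ it is $\cO_E(M_k)$ for a Weil divisor $M_k$.

We show that $d_k\ge-1$ for all $k$, as in Pinkham's criterion for graded singularities \cite{Pin}. We have $d_0=0$ and $d_{j+k}\ge d_j+d_k$, and $d_k>0$ for divisible $k>0$. Let $k_0>0$ be minimal with $d_{k_0}\ge0$. The sheaf $\cO_Y/\cO_Y(-k_0E)$ is a quotient of $\cO_Y$, so its first higher direct image vanishes at $\eta$, while its direct image does not. Computing its Euler characteristic over $\cO_{X,\eta}$ gives
\[
1\le 1+\sum_{0<k<k_0}(d_k+1).
\]
Every term of the sum is nonpositive, so $d_k=-1$ for $0<k<k_0$. The inequality $d_{k+k_0}\ge d_k$ now gives $d_k\ge-1$ for all $k$.

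Thus $(M_k-K_E)\cdot\ell>0$. Since $\Gamma$ is irreducible, $M_k-K_E$ is ample over a neighborhood of $x$ in $C$. Kawamata--Viehweg vanishing on $E$ gives $R^1g_*\mathcal Q_k=0$ at $x$ for all $k\ge0$. Serre vanishing gives $R^1g_*\cO_Y(-kE)=0$ at $x$ for large divisible $k$. Hence $R^1g_*\cO_Y=0$ at $x$. By the exponential sequence, $\Pic(Y,\Gamma)$ embeds in $H^2(\Gamma,\mathbb Z)=\mathbb Z$. As $L_Y\cdot\Gamma=0$, the claim follows.
\end{proof}

Condition $(*)$ was used only in Step 5. For a curve $\ell$ of higher genus, the cohomology of the sheaves $\mathcal Q_k$ can jump along $C$. The following example exploits this and proves Proposition \ref{prop:C}. We take a family of cones over a curve and blow up, in one of the cones, a hyperplane section which does not deform.

\begin{example}\label{example}
Let $B$ be a curve of genus two, let $C$ be a second copy of $B$, and fix $c_0\in C$. Put $T=B\times C$ and $\Gamma=B\times\{c_0\}$, and let $h\colon T\to C$ be the projection. Using the diagonal, choose a line bundle $\mathcal L$ on $T$ whose restriction to $B\times\{c\}$ is $\cO_B(K_B+c-c_0)$. Then $h_*\mathcal L(\Gamma)$ has rank one, while $h^0(\mathcal L(\Gamma)|_\Gamma)=2$. So some section of $\mathcal L(\Gamma)|_\Gamma$ extends to no neighborhood of $\Gamma$. Let $e\in H^1(T,\mathcal L)$ be its coboundary. Then $e$ has nonzero germ in $(R^1h_*\mathcal L)_{c_0}$, and it maps to zero in $H^1(T,\mathcal L(\Gamma))$.

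Let $0\to\mathcal L\to\mathcal E\to\cO_T\to0$ be the extension with class $e$. Let $Y_0=\PP(\mathcal E)$ be the bundle of rank one quotients, with tautological class $\xi$, and let $E\cong T$ be the section given by $\mathcal E\to\cO_T$. Let $Y_1\to Y_0$ be the blow-up of $\Gamma\subset E$, with exceptional divisor $P$. We keep the name $E$ for strict transforms. The pushout of the extension along $\mathcal L\to\mathcal L(\Gamma)$ splits. So the elementary transformation presents $Y_1$ also as the blow-up of
\[
Y_2=\PP(\cO_T\oplus\mathcal L(\Gamma))
\]
along a curve $\Gamma'$ disjoint from $E$. Call the exceptional divisor of this blow-up $P'$.

As $\mathcal L$ is ample over $C$, the tautological class $\xi_2$ of $Y_2$ is semiample over $C$. It defines a birational morphism $Y_2\to X_2$ to a normal projective variety, which contracts only $E$, via $h$. Let $X$ be the blow-up of $X_2$ along $\Gamma'$. Let $\F$ be the foliation induced by $X\dashrightarrow B$, and let $\Delta$ be the image of $P$. The triple $(Y_1,\F_{Y_1},E+P)$ is foliated log smooth. Omitting pullbacks, we have on $Y_1$
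\[
K_{\F_{Y_1}}+E\sim K_C-\xi\sim K_C-\xi_2+P',\qquad P\sim c_0-P'.
\]
Both classes are pullbacks of Cartier divisors on $X$. Hence $(X,\F,\Delta)$ is a projective lc triple.

The morphism $Y_1\to X$ contracts the section $P\cap E$ of the ruled surface $P$. So all curves in $\Delta$ are numerically proportional to a ruling $\ell$. We have $\Delta\cdot\ell=(K_\F+\Delta)\cdot\ell=-1$. Thus $\ell$ spans a negative extremal ray, and its contraction $X\to Z$ sends $\Delta$ to a point. The space $Z$ is obtained from $Y_0$ by contracting $E$ via $h$. The numerical pullback of $K_{\F_Z}$ to $Y_0$ is $K_{\F_{Y_0}}+E\sim K_C-\xi$, and $Z$ is the log canonical model over $Z$.

For $k\ne0$, the class $k\xi$ is not trivial on any neighborhood of $\Gamma\subset E$ in $Y_0$. Indeed, for $k>0$ the direct image of $\cO_{2E}(k\xi)$ on $T$ is an extension of $\cO_T$ by $\mathcal L$ with class $ke$. A generator near $\Gamma$ would lift a unit defined near $\Gamma\subset T$. Such a unit comes from $C$, so the germ of $ke$ would vanish. It follows that $K_{\F_Z}$ is not $\Q$-Cartier. Being integral, it is not $\R$-Cartier either.

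Finally, a line bundle on $Z$ pulls back to $k\xi+M$ with $M\in\Pic T$, and this class is trivial near $\Gamma$. Restriction to $E$ shows that $M$ is trivial near $\Gamma$, so $k=0$. Thus every line bundle on $Z$ has degree zero on the images of the fibers of $Y_0\to T$, and $Z$ is not projective.
\end{example}

\section{Running the MMP}

Let $(X,\F,\Delta)$ be a numerical lc triple with a morphism to a projective variety $U$. Put $D=K_\F+\Delta$ and $\cN=N^1_{\rm num}(X)$. Suppose that $D$ is negative on a curve contracted to $U$. The pullback of an ample divisor on $U$ is nef, so Theorem \ref{cone} gives a $D$-negative extremal ray $R$ whose curves are contracted to $U$. Let $f\colon X\to Z$ be the contraction of any such ray, given by Theorem \ref{contraction}. By rigidity it is a morphism over $U$. If $\dim Z<3$, we stop. Otherwise we replace $X$ by its log canonical model over $Z$, given by Theorem \ref{numflip}, and repeat. This is the MMP of Theorem \ref{thm:A}.

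If $(X,\F,\Delta)$ is a projective lc triple satisfying $(*)$, we proceed in the same way with $\cN=N^1(X)$. The available rays are the $D$-negative extremal rays of $\NE(X/U)$. Indeed, by the cone theorem, a relative supporting divisor becomes an absolute one after adding the pullback of a sufficiently ample divisor on $U$. By Theorem \ref{projflip}, the next term is again a projective lc triple satisfying $(*)$, and it is $\Q$-factorial if $X$ is. This is the MMP of Theorem \ref{thm:B}.

\section{Termination}

We lift the program to dlt models, following \cite[Section 7]{CM}.

\begin{theorem}\label{termination}
Both programs of the previous section terminate, for every choice of extremal rays.
\end{theorem}

\begin{proof}
Let $X_0\dashrightarrow X_1\dashrightarrow\cdots$ be such a program, with log canonical divisors $D_i$. Let $H_i$ be a supporting divisor for $X_i\to Z_i$ with $H_i-D_i$ numerically ample. Theorem \ref{cone} gives a crepant morphism $Y_0\to X_0$ from a dlt triple.

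Suppose that a crepant morphism $Y_i\to X_i$ from a dlt triple has been constructed, and that $X_i\to Z_i$ is birational. For large divisible $m$, run an MMP $Y_i\dashrightarrow Y_{i+1}$ for the pullback of $D_i+mH_i$. It has at least one step, since this divisor is not nef. By Remark \ref{trivial}, it is a sequence of $H_i$-trivial steps of a $(K_{\F_{Y_i}}+\Delta_{Y_i})$-MMP. As $H_i$ is big, it ends with a minimal model. By rigidity $Y_{i+1}$ maps to $Z_i$, and its log canonical divisor is nef over $Z_i$. The space $X_{i+1}$ is also the log canonical model of $Y_i$ over $Z_i$. So \eqref{unique}, applied to $Y_i$, shows that $Y_{i+1}\to X_{i+1}$ is a crepant morphism.

An infinite program would therefore give an infinite MMP for the dlt triple on $Y_0$. This contradicts Theorem \ref{known}(2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
It remains to identify the outcome. The map $Y_0\dashrightarrow Y_n$ constructed above is a partial MMP over $U$. If $D_n$ is nef over $U$, then $Y_n$ is a minimal model over $U$, so $D_0$ is pseudoeffective over $U$. Otherwise the program stops with a contraction $X_n\to Z$ with $\dim Z<3$. Then $H_n$ is not big, so $D_n+mH_n$ is not pseudoeffective. Hence the MMP on $Y_n$ continues to a Mori fiber space over $U$, and $D_0$ is not pseudoeffective over $U$. The assertion on tangent curves is part of Theorem \ref{contraction}. The projectivity of $Z$ in the $\Q$-factorial case is Remark \ref{base}.
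\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Condition $(*)$ clearly holds in cases (1) and (2). In case (3), every non-invariant exceptional divisor has foliated log discrepancy at least one, so there are no dicritical lc curves. For a flipping contraction $X\to Z$, Theorems \ref{numflip} and \ref{projflip} give a small projective morphism $X^+\to Z$ on which $K_{\F^+}+\Delta^+$ is $\R$-Cartier and relatively ample. This is the flip. The minimal model is given by Theorem \ref{thm:B}, and the map to it is $(K_\F+\Delta)$-negative by Proposition \ref{model}(1).
\end{proof}

\end{document}
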